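\documentclass[10pt,leqno,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}

\title[Breakdown for the Stratified Inviscid Primitive Equations]{Finite Time Breakdown for the Inviscid Primitive Equations with Stably Stratified Heat and Salinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
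\keywords{Primitive equations, stable stratification, finite time blow-up, internal waves}

\begin{document}

\begin{abstract}
\noindent
Consider planar flows governed by the primitive equations with temperature and salinity, without viscosity and diffusion, which are compactly supported perturbations of a stably stratified state of rest. It is shown that for \emph{every} non-constant buoyancy frequency there are arbitrarily small smooth perturbations whose gradient blows up in finite time, although the Richardson number stays large. If the first internal mode is nonlinear, as it is for all monotone non-constant frequencies, then breakdown is the rule: the smooth data admitting a global smooth solution form a \emph{meager} set. This follows from an explicit criterion at the edge of the support, which involves no condition on size, sign or symmetry.
\end{abstract}

\maketitle

\section{Introduction}

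The primitive equations, whose analysis goes back to Lions, Temam and Wang \cite{LTW}, are the standard model for the large scale motion of the ocean. In the presence of viscosity and diffusion they are globally well-posed for large data. This is due to Cao and Titi \cite{CT}, and it was extended to the system with heat and salinity and to rough data by Hieber, Hussein and Kashiwabara \cite{HHK}. Horizontal dissipation already suffices, see \cite{CLT}. In the interior of the ocean dissipation is very weak, and the main stabilizing agent is the stratification. We ask here whether a stable stratification alone keeps a flow smooth.

Dropping the dissipative terms from the system in \cite{HHK} and considering flows in a vertical plane, we arrive at
\begin{equation}\label{eq:prim}
\left\{
\begin{array}{rll}
\partial_t v+v\partial_xv+w\partial_zv+\partial_xp&=0,&\text{in }\Omega\times(0,T),\\
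\partial_xv+\partial_zw&=0,&\text{in }\Omega\times(0,T),\\
\partial_t\tau+v\partial_x\tau+w\partial_z\tau&=0,&\text{in }\Omega\times(0,T),\\
\partial_t\sigma+v\partial_x\sigma+w\partial_z\sigma&=0,&\text{in }\Omega\times(0,T),\\
\partial_zp+1-\beta_\tau(\tau-1)+\beta_\sigma(\sigma-1)&=0,&\text{in }\Omega\times(0,T).
\end{array}\right.
\end{equation}
Here $\Omega=\R\times(0,1)$, the velocity is $(v,w)$, the pressure is $p$, and $\tau,\sigma$ are temperature and salinity. The constants $\beta_\tau,\beta_\sigma$ are positive, and the boundary condition is
\begin{equation}\label{eq:bc}
w=0\quad\text{for }z\in\{0,1\}.
\end{equation}
The \emph{buoyancy} $b:=\beta_\tau(\tau-1)-\beta_\sigma(\sigma-1)-1$ is transported and satisfies $\partial_zp=b$. We fix a state of rest with smooth profiles $\tau_*(z),\sigma_*(z)$ and buoyancy $B(z)$, and assume it to be \emph{stably stratified}, that is,
\[
N^2:=B'>0\quad\text{on }[0,1].
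\]
The function $N>0$ is the buoyancy frequency.

System \eqref{eq:prim} is locally solvable for analytic data \cite{KTVZ} and, for constant $b$, under a convexity condition on $v$ \cite{Bre,MW}. It is ill-posed in Sobolev spaces near certain shear flows \cite{Ren,HKN}. These include stably stratified ones \cite{BCE} which violate the condition $\partial_zb\geq\frac14\abs{\partial_zv}^2$ of Miles and Howard \cite{Mil,How}.

Finite time blow-up was proved for constant $b$ by Cao, Ibrahim, Nakanishi and Titi \cite{CINT} and by Wong \cite{Won}. For rotation and for variable temperature see \cite{ILT} and \cite{ILQT}. These proofs restrict the equations to a vertical line on which they form a closed system. If $\partial_zb>0$, no such closure is available, since the equation for $\partial_x^2b$ contains the term $\partial_x^2w\,\partial_zb$. Bianchini and Duch\^ene point out in the introduction of \cite{BD} that singularity formation is not known in the stably stratified setting.

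On the other hand, the steepening of long internal waves is familiar in oceanography. Its weakly nonlinear description is due to Benney \cite{Ben}, and exact simple waves were studied by Chumakova and Tabak \cite{ChT} and by Ostrovsky and Helfrich \cite{OH}. For constant $N$ they do not steepen, as observed by Long \cite{Lon}. For strictly hyperbolic systems with finitely many components, breakdown of small solutions is the subject of classical theorems by Lax \cite{Lax64}, John \cite{Joh} and Liu \cite{Liu}. These theorems do not apply here. There are infinitely many wave speeds, they merge into a continuous spectrum as soon as there is shear, and the shear causes a loss of derivatives.

Our contribution has three parts. First, we show that every non-constant $N$ admits arbitrarily small simple waves which break in finite time. Secondly, we prove that a global smooth solution of any size cannot emit a wave in the fastest mode, provided this mode is nonlinear. Thirdly, we deduce that generic compactly supported data admit no global smooth solution.

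The second part rests on the principle that a solution adjacent to a simple wave is a simple wave, which for finite systems goes back to Courant, Friedrichs and Lax \cite{Lax57}. In our setting this is a nonlinear unique continuation problem, and Holmgren's theorem is known to fail for nonlinear systems in general \cite{Met}. We therefore apply Holmgren's method only to the linearization at a simple wave. The linearization is solved with a finite loss of derivatives by a time dependent version of Howard's substitution \cite{How}, in which his square root becomes a half derivative along particle paths. The loss is then absorbed by the quadratic remainder, as in the uniqueness part of the Nash--Moser theorem \cite{Ham}.

Section 2 contains the isopycnal formulation, the simple waves and two energy estimates. The results are stated in Section 3, and breaking waves are constructed in Section 4. Section 5 treats the linearized problem, and Section 6 the unique continuation property. The proofs are completed in Section 7.

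\section{Preliminaries}

By a \emph{smooth solution} on $[0,T)$ we mean a classical solution of \eqref{eq:prim}, \eqref{eq:bc} such that $v$, $\tau-\tau_*$ and $\sigma-\sigma_*$ belong to $C^\infty([0,T);H^m(\Omega))$ for all $m$. It is \emph{global} if $T=\infty$. We set $\theta:=b-B$ and note that $\int_0^1v\,dz=0$. The internal modes are defined by
\begin{equation}\label{eq:SL}
c_n^2\varphi_n''+N^2\varphi_n=0,\qquad\varphi_n(0)=\varphi_n(1)=0,\qquad\int_0^1N^2\varphi_n^2+c_n^2\varphi_n'^2\,dz=1,
\end{equation}
where $c_1>c_2>\dots>0$ and $\varphi_1>0$ on $(0,1)$.

Consider a set of points $(x,t)$ over which $\partial_zb>0$, and $b=B$ for $z\in\{0,1\}$. There we label the level curves of $b$ by their height $r\in[0,1]$ at rest. Thus $z=r+\eta(x,r,t)$ is defined by $b=B(r)$, and $h:=1+\eta_r>0$. At fixed $r$, the horizontal pressure gradient becomes $\partial_x(p-bz)$, and $\partial_r(p-bz)=-N^2z$. Hence the equations for $(v,b)$ are equivalent to
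\[
\eta_t+\partial_x\int_0^rhv=0,\qquad v_t+\partial_x\Big(\frac{v^2}2-\int_0^rN^2\eta+p_s\Big)=0,\qquad\int_0^1hv\,dr=0,
\]
where $p_s$ does not depend on $r$. Write $g^0:=g-\int_0^1g\,dr$ and $U:=(\eta,v^0)$, so that $v=v^0-\int_0^1\eta_rv^0\,dr$. Then
\begin{equation}\label{eq:iso}
U_t+\cF(U)_x=0,\qquad\cF(U):=\Big(\int_0^rhv,\ \Big(\frac{v^2}2-\int_0^rN^2\eta\Big)^0\Big).
\end{equation}
The flux $\cF$ is a polynomial map of the Banach space
\[
X:=\Big\{(\eta,v^0)\in C^1([0,1])^2\ \Big|\ \eta(0)=\eta(1)=0,\ \int_0^1v^0\,dr=0\Big\}
\]
into itself. Its derivative $L(U):=\cF'(U)$ is given by
\begin{equation}\label{eq:L}
L(U)(f,g^0)=\Big(\int_0^r(hg+vf_r),\ \Big(vg-\int_0^rN^2f\Big)^0\Big),
\end{equation}
where the mean of $g$ is fixed by $\int_0^1(hg+vf_r)\,dr=0$.

Let $\cH$ be the space of pairs $(f,g^0)\in L^2(0,1)^2$ with the norm $(\int N^2f^2+(g^0)^2)^{1/2}$. Integrating the terms $vf_r$ by parts, we see that $L(U)$ extends to a bounded operator on $\cH$, depending polynomially on $U\in X$. The operator $L(0)$ is compact on $X$ and on $\cH$, and it is self-adjoint and injective on $\cH$. Its eigenvalues $\pm c_n$ are simple, with eigenvectors $(\varphi_n,\pm c_n\varphi_n')$. We set $E_n:=(\varphi_n,c_n\varphi_n')$.

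\begin{lemma}\label{lem:curve}
For each $n$ there are, on an interval around $0$, an analytic curve $\Gamma_n$ in $X$ and an analytic function $\cs_n$ such that
\[
\Gamma_n(0)=0,\quad\Gamma_n'(0)=E_n,\quad\cs_n(0)=c_n,\quad L(\Gamma_n)\Gamma_n'=\cs_n\Gamma_n',\quad\langle\Gamma_n(\alpha),E_n\rangle_\cH=\alpha.
\]
The curve is smooth in $(\alpha,r)$, and
\begin{equation}\label{eq:benney}
\cs_n'(0)=-\Big(c_n\int_0^1\varphi_n'^2\Big)^{-1}\int_0^1(N^2)'\varphi_n^3.
\end{equation}
\end{lemma}

\begin{proof}
By the implicit function theorem, $L(U)E=cE$ and $\langle E,E_n\rangle=1$ determine analytic functions $c(U)$ and $E(U)\in X$ near $U=0$. Let $\Gamma_n$ solve $\Gamma_n'=E(\Gamma_n)$, $\Gamma_n(0)=0$, and put $\cs_n:=c(\Gamma_n)$. We shrink the interval so that $\cs_n-v>0$ and $h>0$. Along the curve,
\begin{equation}\label{eq:along}
(\cs_n-v)h_\alpha=hv_\alpha,\qquad(\cs_n-v)v_\alpha=-\int_0^rN^2\eta_\alpha+\mathrm{const}(\alpha).
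\end{equation}
Suppose that $\eta$ is smooth in $\alpha$ with values in $C^k$. Reading \eqref{eq:along} as ordinary differential equations in $\alpha$ with parameter $r$, we see that $v$, and then $h$, are smooth with values in $C^{k+1}$. Smoothness follows by induction.

By \eqref{eq:along}, $\zeta:=\eta_\alpha$ solves $((\cs_n-v)^2h^{-1}\zeta_r)_r+N^2\zeta=0$. Differentiating at $\alpha=0$ and testing with $\varphi_n$ gives $2\cs_n'(0)\int\varphi_n'^2=3c_n\int\varphi_n'^3$. Finally, $c_n^2\int\varphi_n'^3=-\frac23\int(N^2)'\varphi_n^3$ by \eqref{eq:SL}.
\end{proof}

The function $U=\Gamma_n(\alpha(x,t))$ solves \eqref{eq:iso} if and only if
\begin{equation}\label{eq:burgers}
\alpha_t+\cs_n(\alpha)\alpha_x=0.
\end{equation}
Such a solution is a \emph{simple wave} of the $n$-th mode with amplitude $\alpha$. We call the $n$-th mode \emph{nonlinear} if $\cs_n$ is not constant. In this case $\cs_n$ is constant on no interval.

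\begin{lemma}\label{lem:energy}
Consider a smooth solution on $[0,T)$.\\
a) For $T'<T$ there is $C>0$ such that for all $x_0\in\R$ and $t\leq T'$
\[
\norm{(v,\theta)(t)}_{L^2(\Omega\cap\{x>x_0+c_1t\})}\leq C\norm{(v,\theta)(0)}_{L^2(\Omega\cap\{x>x_0\})}.
\]
b) If $(v,\theta)(0)$ vanishes for $\abs x\geq R$, then $(v,\theta)(t)$ vanishes for $\abs x\geq R+c_1t$, and $\norm{v(t)}_{L^2(\Omega)}$ is bounded on $[0,T)$.
\end{lemma}

\begin{proof}
a) Let $e:=\frac12\int_0^1(v^2+\theta^2/N^2)\,dz$ and $J:=-\int_0^1\theta\int_0^zv\,dz$. Then
\[
e_t+J_x=-\int_0^1v(vv_x+wv_z)+N^{-2}\theta(v\theta_x+w\theta_z)\,dz.
\]
Since $\int N^2\psi^2\leq c_1^2\int\psi'^2$ for $\psi\in H^1_0(0,1)$, we have $\abs J\leq c_1e$. Let $u=(v,\theta)$. The integral of the right hand side over a half line is bounded by
\[
C\norm u_{L^2}\big(\norm u_{L^2}\norm{\nabla u}_{L^\infty}+\norm{\nabla u}_{L^4}^2\big)\leq C\norm u_{L^2}^2\norm u_{H^3},
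\]
with norms taken over the corresponding half strip. Gronwall's lemma gives the claim.

b) The first assertion follows from a) and the reflection $(x,v)\mapsto(-x,-v)$. Let $\Phi\in C^1(\R)$ be convex with $\Phi'(B(z))=z$. Then
\[
\int_\Omega\tfrac12v^2+\big(\Phi(b)-zb\big)-\big(\Phi(B)-zB\big)
\]
is conserved. Since $B(z)$ minimizes $\Phi(\cdot)-z\,\cdot$, this quantity dominates $\frac12\norm v_{L^2}^2$.
\end{proof}

\section{Main results}

We begin with solutions whose singularity can be described completely.

\begin{theorem}[Breaking waves]\label{thm:break}\mbox{}\\
Assume that $N$ is not constant, and let $m\in\mathbb N$ and $\delta>0$. Then there is a smooth solution on an interval $[0,T^*)$, $0<T^*<\infty$, with the following properties.
\begin{itemize}
\item[(a)] The data $(v,\tau-\tau_*,\sigma-\sigma_*)(0)$ have compact support and $H^m$ norm at most $\delta$.
\item[(b)] On $[0,T^*)$ the functions $v,\tau,\sigma$ and all their vertical derivatives are bounded. Moreover, $\partial_zb\geq\frac12\min N^2$ and $\abs{\partial_zv}\leq\delta$.
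\item[(c)] There is $c>0$ with $\norm{\partial_xv(t)}_{L^\infty}\geq c/(T^*-t)$.
\end{itemize}
\end{theorem}

The next two theorems concern arbitrary data. Denote by $\mathcal D_R$ the Fr\'echet space of smooth initial perturbations $(v_0,\tau_0-\tau_*,\sigma_0-\sigma_*)$ which vanish for $\abs x\geq R$ and satisfy $\int_0^1v_0\,dz=0$.

\begin{theorem}[Global solutions emit no fast wave]\label{thm:support}\mbox{}\\
Assume that the first mode is nonlinear. Then there is $\kappa>0$, depending only on $N$, such that every global smooth solution with data in $\mathcal D_R$ satisfies
\[
v=\theta=0\quad\text{for }\abs x\geq R+(c_1-\kappa)t.
\]
\end{theorem}

For given data we define the amplitude of the first mode and the size of the tail by
\[
\fa_0(x):=\int_0^1\big(c_1v_0\varphi_1'-\theta_0\varphi_1\big)\,dz,\qquad\fe_0(x):=\norm{(v_0,\theta_0)}_{L^2((x,\infty)\times(0,1))}.
\]

\begin{theorem}[Generic breakdown]\label{thm:generic}\mbox{}\\
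Assume that the first mode is nonlinear, and let $R>0$.\\
a) If data in $\mathcal D_R$ admit a global smooth solution, then for every $\nu\in(0,2)$ there is $C>0$ with
\begin{equation}\label{eq:edge}
\abs{\fa_0(x)}\leq C\,\fe_0(x)^\nu\quad\text{for }x\in[R-1,R].
\end{equation}
b) The data which admit a global smooth solution form a meager subset of $\mathcal D_R$.\\
c) There is no global smooth solution if $(v_0,\theta_0)=\chi(x)(\hat v(z),\hat\theta(z))$, where $0\neq\chi\in C_c^\infty(\R)$ and $\int_0^1(c_1\hat v\varphi_1'-\hat\theta\varphi_1)\,dz\neq0$.
\end{theorem}

\begin{remarks}
a) By \eqref{eq:benney}, the first mode is nonlinear if $\int(N^2)'\varphi_1^3\neq0$. This holds whenever $N$ is monotone and not constant, for instance for exponential profiles.\\
b) The hypothesis of Theorem~\ref{thm:support} and Theorem~\ref{thm:generic} a) is also necessary. If $\cs_1$ is constant, then $\Gamma_1(\chi(x-c_1t))$ is a global solution for every small $\chi\in C_c^\infty(\R)$, and it violates both conclusions. This happens for constant $N$, see \cite{Lon}.\\
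c) Failure of \eqref{eq:edge} is preserved when the data are multiplied by any non-zero number. Thus Theorem~\ref{thm:generic} covers arbitrarily small and arbitrarily large perturbations alike. It does not assume that the perturbed state is stably stratified.\\
d) Theorem~\ref{thm:generic} excludes global smooth solutions. It neither uses nor asserts local solvability for general non-analytic data, and it does not identify the first singularity. The solutions of Theorem~\ref{thm:break} exist locally by construction. All results concern planar flows without rotation.
\end{remarks}

\section{Breaking Waves}

The coefficient \eqref{eq:benney} may vanish for a given mode. The next result shows that this degeneracy cannot persist to all orders for all modes.

\begin{proposition}\label{prop:rigid}
If no mode is nonlinear, then $N$ is constant.
\end{proposition}

\begin{proof}
Fix $n$ and write $c=c_n$, $\lambda=1/c_n$ and $F=N^2$. Since $\cs_n\equiv c$, integrating \eqref{eq:along} in $\alpha$ gives $h(c-v)=c$ and $(\frac12(c-v)^2)_r=F\eta$. Regard $\eta$ as a function $\zeta$ of $z=r+\eta$, so that $h^{-1}=1-\zeta'$. We obtain Long's equation
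\[
\zeta''+\lambda^2F(z-\zeta)\zeta=0,\qquad\zeta(0)=\zeta(1)=0.
\]
Expand $\zeta=\alpha\varphi+\alpha^2\zeta_2+\alpha^3\zeta_3+\dots$. After rescaling $\alpha$, the function $\varphi$ may be any non-zero multiple of $\varphi_n$. Then
\[
\zeta_2''+\lambda^2F\zeta_2=\lambda^2F'\varphi^2,\qquad\zeta_3''+\lambda^2F\zeta_3=\lambda^2\big(2F'\varphi\zeta_2-\tfrac12F''\varphi^3\big).
\]
Testing with $\varphi$ yields $\int F'\varphi^3=0$ and
\begin{equation}\label{eq:cubic}
\int_0^12F'\varphi^2\zeta_2-\tfrac12F''\varphi^4\,dz=0.
\end{equation}
In particular, \eqref{eq:cubic} is unaffected by adding a multiple of $\varphi$ to $\zeta_2$.

We let $n\to\infty$. Put $s=\int_0^zN\in[0,S]$, $y=F^{1/4}\varphi$, $y_2=F^{1/4}\zeta_2$ and $g=F'F^{-5/4}$, and denote $d/ds$ by a dot. With a smooth function $q$ independent of $n$,
\[
\ddot y+(\lambda^2+q)y=0,\qquad\ddot y_2+(\lambda^2+q)y_2=\lambda^2gy^2.
\]
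Normalize $\dot y(0)=\lambda$. The standard asymptotics give $y=\sin\lambda s+O(\lambda^{-1})$, $\dot y=\lambda\cos\lambda s+O(1)$ and $\lambda S=n\pi+O(n^{-1})$. The function
\[
k:=\tfrac13\big(y^2+2\lambda^{-2}\dot y^2\big)=\tfrac12+\tfrac16\cos2\lambda s+O(\lambda^{-1})
\]
satisfies $\dot k=-\frac23y\dot y+O(\lambda^{-1})$ and $\ddot k+\lambda^2k=\lambda^2y^2+O(1)$. Hence $\varrho:=y_2-gk$ solves
\[
\ddot\varrho+(\lambda^2+q)\varrho=\tfrac23\lambda\dot g\sin2\lambda s+O(1),\qquad\varrho(0)=-\tfrac23g(0),
\]
and we may assume $\dot\varrho(0)=0$. The kernel in the variation of constants formula is $\lambda^{-1}\sin\lambda(s-s')+O(\lambda^{-2})$. One integration by parts therefore gives
\[
y_2=gk-\tfrac23g(0)\cos\lambda s+O(\lambda^{-1}).
\]
Now $y_2(S)=0$ implies $g(S)=(-1)^ng(0)+O(n^{-1})$ for all $n$. Thus $F'(0)=F'(1)=0$, and
\[
\zeta_2=F'F^{-3/2}\big(\tfrac12+\tfrac16\cos2\lambda s\big)+O(\lambda^{-1}).
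\]
Passing to the limit in \eqref{eq:cubic} by the Riemann--Lebesgue lemma, we find
\[
0=\int_0^1\frac5{12}\frac{F'^2}{F^2}-\frac3{16}\frac{F''}F\,dz=\frac{11}{48}\int_0^1\frac{F'^2}{F^2}\,dz.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}]
By Proposition~\ref{prop:rigid} some mode $n$ is nonlinear. Take a small $\alpha_0\in C_c^\infty(\R)$, $\alpha_0\neq0$. Then $k:=\cs_n\circ\alpha_0$ is not constant and equals $c_n$ outside a compact set. Hence $T^*:=-1/\min k'$ is positive and finite. On $[0,T^*)$ the formula $\alpha(\xi+tk(\xi),t)=\alpha_0(\xi)$ defines a smooth solution of \eqref{eq:burgers}.

Together with $\tau=\tau_*(r)$ and $\sigma=\sigma_*(r)$, the simple wave $\Gamma_n(\alpha)$ solves \eqref{eq:prim}, \eqref{eq:bc}. Assertions (a) and (b) follow from Lemma~\ref{lem:curve} if $\alpha_0$ is small enough. At a minimum point $\xi$ of $k'$ we have $\alpha_0'(\xi)\neq0$, and $\alpha_x=\alpha_0'(\xi)/(1-t/T^*)$ on the characteristic through $\xi$. At fixed $z$ one has $\partial_xv=(c_n\varphi_n'(z)+O(\alpha))\alpha_x$, which gives (c).
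\end{proof}

\section{The Linearized Problem}

\subsection{Solvability with loss of derivatives}
We use the half integral
\[
\Lambda g(t):=\frac1{\sqrt\pi}\int_0^t\frac{g(s)}{\sqrt{t-s}}\,ds.
\]
It satisfies $\Lambda^2g=\int_0^tg$, and it commutes with $\partial_t$ on functions vanishing near $t=0$.

\begin{lemma}\label{lem:comm}
Let $\chi$ and $g$ be smooth in $t$, with $g=0$ near $t=0$. Then $\Lambda(\chi g)=\chi\Lambda g+\cK_\chi\Lambda g$, where
\[
\cK_\chi\psi(t):=\int_0^tK_\chi(t,s)\psi(s)\,ds,\qquad K_\chi(t,s):=-\frac1\pi\int_0^1\sqrt{\frac{1-y}y}\,\chi'(s+y(t-s))\,dy.
\]
The kernel is smooth, and $K_\chi(t,t)=-\frac12\chi'(t)$.
\end{lemma}

\begin{proof}
Put $\psi=\Lambda g$. Then $g=(\Lambda\psi)'$ and $\Lambda(\chi g)=(\Lambda(\chi\Lambda\psi))'-\Lambda(\chi'\Lambda\psi)$. It remains to insert, for $\chi$ and for $\chi'$, the identity
\[
\Lambda(\chi\Lambda\psi)(t)=\frac1\pi\int_0^t\int_0^1\frac{\chi(s+y(t-s))}{\sqrt{y(1-y)}}\,dy\;\psi(s)\,ds.\qedhere
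\]
\end{proof}

Let $\bar U$ be a smooth function of $(x,r,t)$, $\abs t\leq T$, with values in $X$ and vanishing for large $\abs x$. Assume that the associated functions $h$ and $v$ satisfy, for some $h_0>0$,
\begin{equation}\label{eq:MH}
h\geq h_0,\qquad N^2h-\tfrac14v_r^2\geq h_0.
\end{equation}
This is the Miles--Howard condition in isopycnal variables. We denote by $Z$ the Hilbert space of pairs $(Q_1,Q_2)\in H_0^1(0,1)\times H^1(0,1)$ with $\int Q_2=0$, and we set $\Pi_T:=\R\times(-T,T)$.

\begin{proposition}\label{prop:solve}
Let $Q\in H^1(\Pi_T;Z)$ vanish for $t<t_0$, where $t_0>-T$. Then there is $V\in H^{-1}(\Pi_T;\cH)$, vanishing for $t<t_0$, such that
\[
V_t+(L(\bar U)V)_x=Q_x,\qquad\norm V_{H^{-1}(\Pi_T;\cH)}\leq C\norm Q_{H^1(\Pi_T;Z)}.
\]
The constant depends only on $N$, $T$, $h_0$ and bounds for finitely many derivatives of $\bar U$.
\end{proposition}

\begin{proof}
\textit{Step 1: Reduction to a scalar equation.}\mbox{}\\
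Let $D\psi:=\psi_t+v\psi_x$, $D^\dagger\psi:=\psi_t+(v\psi)_x$ and $F:=\partial_xQ_2-D^\dagger(h^{-1}\partial_rQ_1)$. It suffices to find $\Psi\in L^2(\Pi_T;H_0^1(0,1))$, vanishing for $t<t_0$, with
\begin{equation}\label{eq:scalar}
\partial_r\big[D^\dagger(h^{-1}D\Psi_r)+F\big]+N^2\Psi_{xx}=0,\qquad\norm{\Psi_r}_{L^2}\leq C\norm F_{L^2}.
\end{equation}
Indeed, put $f:=\Psi_x$, $g:=h^{-1}(\partial_rQ_1-D\Psi_r)$ and $V:=(f,g^0)$. Then $hg+vf_r=\partial_r(Q_1-\Psi_t)$. So $g$ has the mean required in \eqref{eq:L}, and the first component of $L(\bar U)V$ is $Q_1-\Psi_t$. This is the first equation. By \eqref{eq:scalar}, the expression $g_t+\partial_x(vg-\int_0^rN^2f-Q_2)$ does not depend on $r$, which is the second equation.

By density and weak compactness we may assume that $F$ is smooth with compact support in $\{t>t_0\}$. We shift time so that $t_0=0$.

\textit{Step 2: Lagrangian coordinates and regularization.}\mbox{}\\
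Let $x(a,r,t)$ solve $x_t=v(x,r,t)$, $x|_{t=0}=a$, and set $j:=x_a$ and $S:=x_r/x_a$. In the coordinates $(a,r,t)$, with a prime for $\partial_t$, the operators $D$, $D^\dagger$, $\partial_x$ and $\partial_r$ become
\[
\psi',\qquad j^{-1}(j\psi)',\qquad j^{-1}\psi_a,\qquad\psi_r-S\psi_a.
\]
Moreover, $S'=v_r/j$, where $v_r$ is taken at fixed $x$. With $A:=j/h$ and $G:=N^2/j$, condition \eqref{eq:MH} gives
\begin{equation}\label{eq:pos}
G-\tfrac14AS'^2\geq c>0.
\end{equation}
Write $y:=\Psi_r-S\Psi_a$, and let $\langle\cdot,\cdot\rangle$ and $\norm\cdot$ refer to $L^2(da\,dr)$. For $\varepsilon>0$ we consider
\begin{equation}\label{eq:weak}
\langle(Ay')'+jF,\Theta_r-S\Theta_a\rangle+\langle G\Psi_a+\varepsilon\Psi_a'',\Theta_a\rangle=0,\qquad\Theta\in H_0^1(\R\times(0,1)).
\end{equation}
For $\varepsilon=0$ this is the weak form of the equation in \eqref{eq:scalar}. For $\varepsilon>0$ the form acting on $\Psi''$ is coercive on $H^1_0$. So \eqref{eq:weak} is a linear ordinary differential equation in $H_0^1$, and it has a solution which is smooth in $t$ and vanishes near $t=0$.

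\textit{Step 3: An estimate independent of $\varepsilon$.}\mbox{}\\
Set
\[
\Phi:=\Lambda\Psi,\qquad q:=\Phi_a,\qquad m:=\Lambda(Ay'),\qquad W:=\Phi_r'-S\Phi_a',\qquad H:=\Lambda(jF).
\]
We apply $\Lambda$ to \eqref{eq:weak} for fixed $\Theta$, and then choose $\Theta=\Phi'(t)$. By Lemma~\ref{lem:comm}, and since $\cK_Sm'=-\frac12S'm-\int_0^t\partial_sK_S\,m\,ds$, we obtain
\begin{equation}\label{eq:id1}
\langle m'+H,W\rangle+\langle\tfrac12S'm+Gq+\rho_2,q'\rangle+\varepsilon\langle q'',q'\rangle=0,
\end{equation}
where $\rho_2:=\int_0^t\partial_sK_S\,m\,ds+\cK_Gq-\cK_SH$.

Next we compute $(\Lambda y)'$ in two ways. From $\Lambda y=\Phi_r-Sq-\cK_Sq$ and from $y'=A^{-1}(Ay')$ we get
\begin{equation}\label{eq:id2}
W-\tfrac12S'q-\int_0^t\partial_tK_S\,q\,ds=(\Lambda y)'=A^{-1}m+\cK_{1/A}m.
\end{equation}
Thus $W=A^{-1}m+\frac12S'q+\rho_1$ with $\rho_1:=\cK_{1/A}m+\int_0^t\partial_tK_S\,q\,ds$. Upon inserting this into \eqref{eq:id1}, the two terms containing $S'$ combine to a time derivative, up to a term of lower order. Define
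\[
\mathcal E:=\frac12\int\frac{m^2}A+S'mq+Gq^2+\varepsilon q'^2\,da\,dr,\qquad\cN(t):=\sup_{s\leq t}\big(\norm{m(s)}+\norm{q(s)}\big).
\]
By \eqref{eq:pos}, $\mathcal E\geq c(\norm m^2+\norm q^2)$, and we have shown that
\[
\mathcal E'=-\langle m',\rho_1\rangle-\langle q',\rho_2\rangle-\langle H,W\rangle+O(\cN^2).
\]
Here $\norm W\leq C\cN$. Since the kernels are smooth, $\rho_i(0)=0$ and $\int_0^t\norm{\rho_i'}\leq C\int_0^t(\cN+\norm H)$. Integrating in time, by parts in the first two terms, yields
\[
\cN(t)^2\leq C\cN(t)\int_0^t\big(\cN+\norm H\big)\,ds.
\]
By Gronwall's lemma, $\cN\leq C\norm F_{L^2}$. As $y=\Lambda((\Lambda y)')$, it follows from \eqref{eq:id2} that $\sup_t\norm{y(t)}\leq C\norm F_{L^2}$.

In the original variables $y=\Psi_r$. So the solutions are bounded in $L^2(\Pi_T;H_0^1(0,1))$, and a weak limit as $\varepsilon\to0$ satisfies \eqref{eq:scalar}.
\end{proof}

\subsection{A uniqueness theorem of Holmgren type}
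As observed by Nagumo \cite{Nag}, Holmgren's method requires no analyticity in the direction of continuation. We need a version with operator coefficients. For $K_0>0$ set
\begin{equation}\label{eq:tri}
K:=12K_0,\qquad T:=6K+1,\qquad\cT:=\{(\xi,t)\mid-1<\xi<5,\ \abs t<K(\xi+1)\}.
\end{equation}

\begin{lemma}\label{lem:holm}
Let $\mathcal A=\mathcal A_0(\xi)+t\mathcal A_1(\xi)$ and $\mathcal B=\mathcal B(\xi)$, where $\mathcal A_0,\mathcal A_1,\mathcal B$ are smooth on $[-1,5]$ with values in the bounded operators on $\cH$. Assume that $\norm{\mathcal A}\leq K_0$ for complex $\abs t\leq T$. If an $\cH$-valued distribution $Y$ on $\cT$ solves $Y_\xi+(\mathcal AY)_t+\mathcal BY=0$ and vanishes for $\xi>4$, then $Y=0$.
\end{lemma}

\begin{proof}
Let $\rho>0$ be small. We claim the following. If the rectangle $(\xi_0-\rho,\xi_0+\rho/20)\times(-d,d)$ lies in $\cT$ and $Y$ vanishes in it for $\xi>\xi_0$, then $Y$ vanishes in it for $\abs t<d-K\rho$. Applying the claim successively with $\xi_0=4-k\rho$, $k=0,1,\dots$, and $d=K(\xi_0-\rho+1)$, and then letting $\rho\to0$, proves the lemma.

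To prove the claim, take $\chi\in C_c^\infty(\xi_0-\rho,\xi_0+\rho/20)$, $\vartheta\in C_c^\infty(\abs t<d-K\rho)$ and $E\in\cH$. Let $\vartheta_\lambda$ be the convolution of $\vartheta$ with $\sqrt{\lambda/\pi}\,e^{-\lambda t^2}$, which is an entire function. We solve
\[
-\Theta_\xi-\mathcal A^*\Theta_t+\mathcal B^*\Theta=\chi\vartheta_\lambda E,\qquad\Theta|_{\xi=\xi_0-\rho}=0,
\]
by Picard iteration. Consider two concentric discs of radii $K_0\rho$ and $5K_0\rho$ around a point of $[-d,d]$. By Cauchy's estimates, the $n$-th term of the series is bounded on the smaller disc by
\[
\frac{C(1.05\rho)^n}{n!}\Big(\frac n{4\rho}+\norm{\mathcal B}\Big)^n
\]
times the supremum of $\abs{\vartheta_\lambda}$ on the larger disc. The series converges, since $1.05e<4$.

Let $\omega\in C_c^\infty(-d,d)$ equal $1$ for $\abs t\leq d-K_0\rho$. On the larger discs around points of $\operatorname{supp}\omega'$ we have $\abs{\operatorname{Im}t}\leq5K_0\rho$ and $\operatorname{dist}(\operatorname{Re}t,\operatorname{supp}\vartheta)\geq6K_0\rho$. Hence $\vartheta_\lambda$ tends to zero there exponentially as $\lambda\to\infty$. It follows that $\omega'\Theta\to0$ together with all derivatives. Testing the equation with $\omega\Theta$ gives
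\[
\langle Y,\omega\chi\vartheta_\lambda E\rangle=\langle Y,\omega'\mathcal A^*\Theta\rangle\to0.
\]
Therefore $\langle Y,\chi\vartheta E\rangle=0$.
\end{proof}

\section{Solutions Adjacent to a Simple Wave}

From now on simple waves belong to the first mode, and we write $\Gamma=\Gamma_1$ and $\cs=\cs_1$. For small $\alpha$, the number $\cs(\alpha)$ is a simple isolated eigenvalue of $L(\Gamma(\alpha))$ on $\cH$ with eigenvector $\Gamma'(\alpha)$. Let $P(\alpha)$ be the complementary spectral projection and $M(\alpha)$ the reduced resolvent. Both depend smoothly on $\alpha$, and
\[
M(L-\cs)=P,\qquad PM=M,\qquad P(L-\cs)=L-\cs,\qquad\norm{M(0)}=(c_1-c_2)^{-1}.
\]
We use \eqref{eq:tri} with $K_0:=4/(c_1-c_2)$, and define
\[
\kappa:=\min\{1/(4T),\,c_1/4\}.
\]

\begin{proposition}\label{prop:uc}
For every sufficiently small $\alpha_1>0$, depending only on $N$, the following holds. Let $t_0>0$, and let $\gamma$ be a $C^1$ function with $\abs{\gamma'(t_0)-c_1}\leq\kappa$. Assume that, in a neighborhood of $(\gamma(t_0),t_0)$, a smooth solution is a simple wave with $\abs\alpha\leq\alpha_1$ on the side $x>\gamma(t)$. Then it is a simple wave in a full neighborhood of this point.
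\end{proposition}

\begin{proof}
We choose $\alpha_1$ so small that for $\abs\alpha\leq2\alpha_1$ the state $\Gamma(\alpha)$ satisfies \eqref{eq:MH} and
\begin{equation}\label{eq:small}
\abs{\cs(\alpha)-c_1}<\kappa/4,\qquad\abs v<c_1/4,\qquad\norm{M(\alpha)}\leq2/(c_1-c_2).
\end{equation}
One more restriction appears in Step 2.

\textit{Step 1: Rescaling.}\mbox{}\\
Move the point to the origin. By continuity the state there is $\Gamma(\alpha^*)$ with $\abs{\alpha^*}\leq\alpha_1$. Hence $\partial_zb>0$ and $\abs v<c_1/4$ nearby. Since $\gamma'(t_0)\geq3c_1/4$, a particle near the origin on $z=0$ or $z=1$ enters the side $x>\gamma(t)$ when it is followed backwards for a short time. So $b=B$ on these boundaries, and the solution is given near the origin by a smooth solution $U$ of \eqref{eq:iso}.

Replace $U$ by $U(\varepsilon x,\varepsilon t)$. As $\varepsilon\to0$, the new function tends to $\Gamma(\alpha^*)$ in $C^\infty$ on the set $\abs{x-c_1t}\leq6$, $\abs t\leq T$. For small $\varepsilon$ it is a simple wave on the part where $x-c_1t>\frac12$. The constants below do not depend on $\varepsilon$.

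\textit{Step 2: A comparison wave.}\mbox{}\\
Fix a cut-off $0\leq\chi\leq1$, supported in $[-3,4]$ and equal to $1$ on $[-2,3]$. Put
\[
\alpha_0(\xi):=\chi(\xi)\langle U(\xi,0),E_1\rangle_\cH,\qquad x(\xi,t):=\xi+t\cs(\alpha_0(\xi)),\qquad\mu:=\partial_\xi x.
\]
For small $\varepsilon$ we have $\abs{\alpha_0}\leq2\alpha_1$ and $\abs{\alpha_0'}\leq C\alpha_1$. Decreasing $\alpha_1$, we achieve $\abs{\mu-1}\leq\frac12$ for complex $\abs t\leq T$. Thus $(\xi,t)$ are coordinates on $\Pi_T$, and $\bar U:=\Gamma(\alpha_0(\xi))$ is a simple wave which vanishes for $\xi\geq4$. In these coordinates $L=L(\bar U)$, $\cs$, $P$ and $M$ depend only on $\xi$, and $\mu$ is affine in $t$.

For $1\leq\xi\leq2$ the lines $x(\xi,\cdot)$ stay in the region where $U$ is a simple wave. Hence $U=\bar U$ on them by \eqref{eq:burgers}. We may therefore define a smooth function $V$ on $\overline\cT$ by $V:=U-\bar U$ for $\xi\leq2$ and $V:=0$ for $\xi\geq1$. It satisfies $\langle V(\xi,0),E_1\rangle=0$ and
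\[
V_t+(LV)_x=Q_x,\qquad Q:=-\big(\cF(\bar U+V)-\cF(\bar U)-LV\big).
\]
Since $\mu_t=\cs_\xi$, in the coordinates $(\xi,t)$ this equation reads
\begin{equation}\label{eq:char}
(\mu V)_t+Y_\xi=Q_\xi,\qquad Y:=(L-\cs)V.
\end{equation}

\textit{Step 3: Control of $Y$ by $Q$.}\mbox{}\\
The function $Q$ vanishes for $\xi\geq1$. Extend it from $\cT$ to a function supported in $\{\xi<3,\ \abs t<T-\frac12\}$ with comparable norm in $H^1(\Pi_T;Z)$. Let $\tilde V$ be the solution given by Proposition~\ref{prop:solve} for this extension.

In the region $\xi>4$, that is $x-c_1t>4$, the source vanishes and $L=L(0)$. There the components of $\tilde V$ along the eigenvectors of $L(0)$ are transported with the speeds $\pm c_n\leq c_1$. Backward characteristics do not leave this region, and $\tilde V$ vanishes near $t=-T$. Thus $\tilde V=0$ for $\xi>4$.

Put $\hat V:=V-\tilde V$ and $\hat Y:=(L-\cs)\hat V$. In $\cT$ we have $(\mu\hat V)_t+\hat Y_\xi=0$. Apply $P$, and use $P\hat V=M\hat Y$ and $P\hat Y=\hat Y$. This yields the closed equation
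\[
\hat Y_\xi+(\mu M\hat Y)_t-P_\xi\hat Y=0.
\]
Since $\hat Y=0$ for $\xi>4$, Lemma~\ref{lem:holm} gives $\hat Y=0$ in $\cT$. Consequently,
\begin{equation}\label{eq:Y}
\norm Y_{H^{-1}(\cT;\cH)}\leq C\norm Q_{H^1(\cT;Z)}.
\end{equation}

\textit{Step 4: Absorbing the loss of derivatives.}\mbox{}\\
Let $\delta:=\norm V_{L^2(\cT;\cH)}$, and note that $\delta\to0$ as $\varepsilon\to0$. All derivatives of $V$ and $Y$ are bounded uniformly in $\varepsilon$. Hence, by interpolation, for every $\nu<1$
\[
\norm V_{C^2(\overline\cT\times[0,1])}\leq C\delta^\nu,\qquad\norm Y_{C^1(\overline\cT;\cH)}\leq C\norm Y_{H^{-1}(\cT;\cH)}^\nu.
\]
(To see this, test against rescaled kernels with vanishing moments which are supported in an interior cone.) Since $\cF$ is polynomial on $X$, we have $\norm Q_{C^1(\overline\cT;X)}\leq C\delta^{2\nu}$. So \eqref{eq:Y} gives $\norm Y_{C^1}\leq C\delta^{2\nu^2}$.

Integrating \eqref{eq:char} in time from $t=0$ shows that $\abs{\langle V,E_1\rangle}\leq C\delta^{2\nu^2}$ in $\cT$. Moreover, $V-MY$ is a multiple of $\Gamma'$, and $\langle\Gamma',E_1\rangle=1$. Therefore $\delta\leq C\delta^{2\nu^2}$. With $\nu=9/10$ this forces $\delta=0$ for small $\varepsilon$. Thus $U=\bar U$ near the origin.
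\end{proof}

\section{Breakdown of Smooth Solutions}

For a smooth solution set $\fa(x,t):=\int_0^1(c_1v\varphi_1'-\theta\varphi_1)\,dz$. On the state $\Gamma(\alpha)$ this functional equals $\alpha+O(\alpha^2)$, and $v=\alpha c_1\varphi_1'+O(\alpha^2)$. We fix $\alpha_1$ as in Proposition~\ref{prop:uc}, and so small that for $\abs\alpha\leq2\alpha_1$ the first expression has positive derivative and the second does not vanish identically unless $\alpha=0$.

\subsection{The support of global solutions}
\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $\mathcal S$ be the support of $(v,\theta)$ in the half plane of points $(x,t)$, $t\geq0$. By Lemma~\ref{lem:energy} b), $\mathcal S\subset\{\abs x\leq R+c_1t\}$. By reflection it suffices to derive a contradiction from the existence of $(x_*,t_*)\in\mathcal S$ with $x_*>R+(c_1-\kappa)t_*$. Let $\cO$ be the open set of points with $t>0$ near which the solution is a simple wave with $\abs\alpha<2\alpha_1$.

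\textit{Step 1: A non-trivial simple wave is emitted.}\mbox{}\\
Choose a smooth function $\gamma$ with $\gamma(0)=0$ and $\abs{\gamma'-c_1}\leq\kappa$, such that $\gamma'=c_1-\kappa$ for $t\leq t_*$ and $\gamma'=c_1+\kappa$ for large $t$. Then $x-\gamma(t)$ attains its maximum over $\mathcal S$ at some point $(x_0,t_0)$. The maximum exceeds $R$, so that $t_0>0$. To the right of the corresponding translate of $\gamma$ the fluid is at rest. By Proposition~\ref{prop:uc}, the solution is a simple wave near $(x_0,t_0)$, and $\alpha(x_0,t_0)=0$.

The amplitude is constant along characteristics and $(x_0,t_0)\in\mathcal S$. Hence $\alpha(\cdot,t_0)$ vanishes identically on no neighborhood of $x_0$. We can thus find $x_1<x_0$ such that $[x_1,\infty)\times\{t_0\}\subset\cO$ and such that $\alpha_0:=\alpha(\cdot,t_0)$ satisfies
\[
\abs{\alpha_0}\leq\alpha_1\ \text{ on }[x_1,\infty),\qquad\alpha_0\not\equiv0\ \text{ on }(x_1,\infty),\qquad\alpha_0=0\ \text{ on }[x_0,\infty).
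\]

\textit{Step 2: The wave persists for all time.}\mbox{}\\
By \eqref{eq:small} and the choice of $\alpha_1$, there is a smooth function $k$ with $\abs{k-c_1}\leq\kappa/4$ such that $\tilde c:=k(\fa)$ equals $\cs(\alpha)$ in $\cO$. The field $\tilde c(x,t)$ is smooth and bounded on the whole half plane. We call the solutions of $\dot x=\tilde c(x,t)$ \emph{rays}, and we claim that all rays starting at $(\xi,t_0)$ with $\xi>x_1$ remain in $\cO$ for $t\geq t_0$.

Otherwise the closed set $\Sigma:=\{t\geq t_0\}\setminus\cO\subset\mathcal S$ meets one of these rays at some time $t_1$. Take a smooth function $0\leq\omega(t)\leq\kappa/2$ which vanishes for $t\leq t_1$ and equals $\kappa/2$ for large $t$. Let $\lambda(x,t)$ be the position at time $t_0$ of the solution of $\dot x=\tilde c+\omega$ through $(x,t)$. These curves eventually have speed at least $c_1+\kappa/4$. Therefore $\lambda$ attains its maximum $\lambda_*$ over $\Sigma$ at some point $(x_2,t_2)$. We have $\lambda_*>x_1$, and hence $t_2>t_0$.

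The region $\{t\geq t_0,\ \lambda>\lambda_*\}$ lies in $\cO$. Since $\omega\geq0$, a ray followed backwards from a point of this region stays in it until time $t_0$. As $\alpha$ is constant along the ray, $\abs\alpha\leq\alpha_1$ in the region. Its boundary through $(x_2,t_2)$ has speed within $\kappa$ of $c_1$. Proposition~\ref{prop:uc} now yields $(x_2,t_2)\in\cO$. This contradiction proves the claim.

\textit{Step 3: The wave can neither steepen nor spread.}\mbox{}\\
By Step 2, the rays with $\xi>x_1$ are the lines $x=\xi+(t-t_0)\cs(\alpha_0(\xi))$, and they carry the state $\Gamma(\alpha_0(\xi))$ for all $t\geq t_0$. Being integral curves of a smooth field, they never meet. So $\cs\circ\alpha_0$ is non-decreasing. It is not constant, because $\alpha_0$ is not constant and the first mode is nonlinear. Hence there is a compact interval $I\subset(x_1,\infty)$ of positive length on which $(\cs\circ\alpha_0)'>0$ and $\alpha_0\neq0$. Then, with some $c>0$,
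\[
\norm{v(t)}_{L^2(\Omega)}^2\geq c\int_I1+(t-t_0)(\cs\circ\alpha_0)'(\xi)\,d\xi\longrightarrow\infty\quad\text{as }t\to\infty.
\]
This contradicts Lemma~\ref{lem:energy} b).
\end{proof}

\subsection{Generic breakdown}
\begin{proof}[Proof of Theorem~\ref{thm:generic}]
a) Using \eqref{eq:SL} and integrating by parts in $z$, we obtain
\[
(\partial_t+c_1\partial_x)\fa=\int_0^1(v\theta_x+w\theta_z)\varphi_1-c_1(vv_x+wv_z)\varphi_1'\,dz.
\]
Let $x_0\in[R-1,R]$ and $t_1:=(R-x_0)/\kappa\leq1/\kappa$. By Theorem~\ref{thm:support}, $\fa(x_0+c_1t_1,t_1)=0$. Integration along the line $x=x_0+c_1t$ gives
\[
\abs{\fa_0(x_0)}\leq C\sup_{t\leq1/\kappa}\norm{(v,\theta)(t)}^2_{W^{1,\infty}(\Omega\cap\{x>x_0+c_1t\})}.
\]
The solution is bounded in every $H^m(\Omega)$ for $t\leq1/\kappa$. By interpolation on the half strip, the last norm is at most $C$ times the corresponding $L^2$ norm raised to the power $\nu/2$. Lemma~\ref{lem:energy} a) yields \eqref{eq:edge}.

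b) By a), it suffices to show that for each $j\in\mathbb N$ the closed set of data satisfying $\abs{\fa_0}\leq j\fe_0^{3/2}$ on $[R-1,R]$ has no interior point. Elements of $\mathcal D_R$ vanish to infinite order at $x=R$. So they can be approximated by data vanishing for $x\geq R-d$ with some $d\in(0,1)$. To such data add the velocity $\varepsilon\chi(x)\varphi_1'(z)$, where $0\neq\chi\in C_c^\infty(R-d,R)$. At a point where $\chi\neq0$, both $\abs{\fa_0}$ and $\fe_0$ are positive multiples of $\varepsilon$. Hence the inequality fails for all small $\varepsilon>0$.

c) After a translation we may assume that the data lie in $\mathcal D_R$ and that $R=\max\operatorname{supp}\chi$. Let $x_j$ be a maximum point of $\abs\chi$ on $[R-1/j,R]$. Then $0<\abs{\chi(x_j)}\to0$. Moreover, $\abs{\fa_0(x_j)}=c\abs{\chi(x_j)}$ with $c>0$, while $\fe_0(x_j)\leq C\abs{\chi(x_j)}$. Thus \eqref{eq:edge} fails for $\nu=3/2$.
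\end{proof}

\end{document}
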